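\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{{\mathbb G}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\calS}{{\mathcal S}}

\title{Translations and Galois groups of Schubert problems of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooks, Mart\'in del Campo, and Sottile proved that every Schubert problem of lines has
alternating or symmetric Galois group.
We give a short proof, valid in every characteristic, which shows that the group is always
symmetric, as they conjectured.
A dimension count gives double transitivity.
To find a transposition, we put one of the given linear spaces at infinity and move the
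others by translations.
When Schubert's degeneration takes place at infinity, these motions leave one of its two
pieces at rest, and this allows an induction.
The proof needs neither inequalities of Kostka numbers nor Vakil's criteria.
\end{abstract}

\maketitle

\section*{Introduction}

A Schubert problem of lines asks for the lines in $\P^n$ that are incident to several
general linear subspaces, whose dimensions are chosen so that the answer is a finite set.
Its Galois group records how these lines are permuted when the subspaces move.

The first interesting example, that of the lines meeting four lines $L_1,\dotsc,L_4$ in
$\P^3$, already displays our method.
Put $L_1$ at infinity, so that the affine lines meeting it are the horizontal ones.
For $j=2,3,4$, the line $L_j$ crosses the horizontal plane of height $z$ in a point
$c_j+zw_j$, and there is a solution in that plane when these three points are collinear.
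In the basis $w_3{-}w_2,\,w_4{-}w_2$, the condition is
\[
  \det(zI+A)\ =\ 0\,,
\]
where $A$ has columns $c_3{-}c_2$ and $c_4{-}c_2$.
By translating $L_2,L_3,L_4$ we obtain every matrix $A$, and so every monic quadratic.
Thus translations alone suffice to exchange the two solutions.

Galois groups entered enumerative geometry with Jordan~\cite{J1870}.
Harris~\cite{Ha79} showed that several of them are symmetric groups by establishing double
transitivity and then finding a transposition.
For Schubert problems, Vakil~\cite{Va06} introduced an inductive method.
One degenerates a problem into two smaller ones, and group theory shows, under suitable
hypotheses, that the Galois group contains the alternating group if those of both pieces do.
Brooks, Mart\'in del Campo, and Sottile~\cite{BMS12,BMS15} applied this method to a
degeneration of Schubert and proved that the Galois group of every Schubert problem of
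lines contains the alternating group.
They needed the two pieces to have different numbers of solutions, and obtained this from
an injection of tableaux and estimates of trigonometric integrals.

The simplest earlier proof that we know is due to Sottile and White~\cite{SW15}.
They prove double transitivity, which gives access to a second criterion of Vakil.
That criterion also rests on Goursat's lemma and the structure of alternating groups.
It excludes the case of two pieces with six solutions each, and some Kostka numbers must
still be computed.

Neither proof distinguishes the alternating from the symmetric group.
It is conjectured in~\cite{BMS15} that the group is always symmetric, and this is shown
there for two infinite families.
Williams checked it over $\Q$ for problems with at most $500$ solutions; see the
survey~\cite{SY25}.
We prove the stronger statement, over any field.

\begin{theorem}\label{T:main}
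 Every Schubert problem of lines in $\P^n$ has as its Galois group the full symmetric group
 on its solutions.
 In particular, the Galois group contains the alternating group.
\end{theorem}

We follow Harris's plan.
Double transitivity is the case of lines of a theorem of Sottile and White, and we give a
short direct proof.
For the transposition we use induction along Schubert's degeneration, as
in~\cite{BMS12}, but with a different hypothesis: \emph{a transposition can be produced by
translations}.
This is the new ingredient.
It allows us to move one piece of the degeneration while the other stays fixed, so the two
pieces never have to be compared.
The only group theory that remains is that a doubly transitive group with one
transposition has them all.
Translating a linear space is a familiar device from the trace test of numerical algebraic
geometry~\cite{SVW02}, and transpositions in restricted monodromy groups are also the topic
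of~\cite{BBBY26}; we use no results from these papers.

The restriction to lines cannot simply be dropped, as Derksen and Vakil found Schubert
problems on larger Grassmannians whose Galois groups are not even doubly
transitive~\cite{Va06}.

\section{Preliminaries}

Extending the ground field can only shrink a Galois group, so we work over an algebraically
closed field $\K$, of any characteristic.

\subsection{Schubert problems of lines}

Let $L\subset\P^n$ be a linear subspace of dimension $n{-}1{-}a$, where $0\le a\le n{-}1$.
The lines meeting $L$ form an irreducible subvariety of codimension $a$ in the
$(2n{-}2)$-dimensional Grassmannian $\G(1,n)$.
Write $\sigma_a$ for its class, and set $\sigma_a:=0$ for all other integers $a$.
Likewise, the subspaces of dimension $n{-}1{-}a$ that meet a given line form an irreducible
subvariety of codimension $a$ in their Grassmannian.

A \emph{Schubert problem} in $\P^n$ is a list $a_\bullet=(a_1,\dotsc,a_m)$ of integers with
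sum $2n{-}2$.
Let $K(a_\bullet)$ be the degree of $\sigma_{a_1}\dotsb\sigma_{a_m}$.
The problem is \emph{valid} if $0\le a_i\le n{-}1$ for all $i$, and otherwise
$K(a_\bullet)=0$.
An entry $0$ imposes no condition, but it is convenient to allow it.

Suppose that $a_\bullet$ is valid and put $d:=K(a_\bullet)$.
An \emph{instance} is a list $x=(L_1,\dotsc,L_m)$ of linear subspaces of $\P^n$ with
$\dim L_i=n{-}1{-}a_i$, and a \emph{solution} of $x$ is a line meeting every $L_i$.
The instances form a product $X$ of Grassmannians.
Set
\[
  W\ :=\ \{(\ell,x)\in\G(1,n)\times X\mid \ell\text{ is a solution of }x\}\,.
\]
Choosing $\ell$ first and then the $L_i$ shows that $W$ is irreducible and that
$\dim W=\dim X$.

As in~\cite{BMS12}, we start from the fact that for a general instance these conditions
meet transversally in $d$ points (see~\cite{Kl74} in characteristic zero
and~\cite[Theorem~E]{So97} in general).
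So $W\to X$ is separable of degree $d$.
The \emph{Galois group} $G(a_\bullet)\subset\calS_d$ is that of the Galois closure of
$\K(W)/\K(X)$.
Call an instance \emph{regular} if it has exactly $d$ distinct solutions.
Since $W\to X$ is proper and $X$ is smooth, the regular instances form a dense open set
$U\subset X$ over which $W$ is a finite \'etale cover~\cite[18.10.16]{EGA}.

\begin{remark}
 One may also ask for the lines that meet $L_i$ and lie in $\Lambda_i$, for general flags
 $L_i\subset\Lambda_i$.
 As explained in~\cite[\S1]{BMS15}, this gives nothing new.
 The solutions are the lines of $P:=\bigcap_i\Lambda_i$ that meet every $L_i\cap P$.
 If we fix the $\Lambda_i$ and vary the $L_i$, then the $L_i\cap P$ run through the
 instances of a problem of the above kind in $P$.
 That problem has the same number of solutions, and its Galois group is contained in the
 original one.
\end{remark}

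\subsection{Monodromy groups of families}

A \emph{family} of instances is a morphism $f\colon S\to X$, where $S$ is smooth and
irreducible and $S^\circ:=f^{-1}(U)$ is nonempty.
The solutions form a finite \'etale cover of $S^\circ$ of degree $d$.
Their orderings form a cover of degree $d!$, on which $\calS_d$ acts.
The \emph{monodromy group} of the family is the stabilizer in $\calS_d$ of a component of
this cover of orderings.
It is well defined up to conjugacy, and it does not change when $S$ is replaced by a dense
open subset.

We use the following standard properties (see~\cite{Ha79,Va06} or~\cite[\S1]{SW15}).
The monodromy group of $X$ itself is $G(a_\bullet)$.
Pulling back a family along a map $S'\to S$ replaces its monodromy group by a subgroup.
The orbits of the monodromy group correspond to the irreducible components of the cover of
solutions, and it acts on a union of orbits as the monodromy group of the corresponding
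subcover.

\section{Special position}

From now on $a_\bullet$ is valid and $n\ge2$, which forces $m\ge 2$.
For a hyperplane $\Lambda\subset\P^n$, let $X_\Lambda\subset X$ be the set of instances
with $L_1\subset\Lambda$.
This is again a product of Grassmannians.

\begin{lemma}\label{L:one}
 A general $x\in X_\Lambda$ is regular, and none of its solutions meets $L_j\cap\Lambda$
 for any $j\ge2$.
 In particular, no solution lies in $\Lambda$.
\end{lemma}

\begin{proof}
 Every instance is projectively equivalent to one in $X_\Lambda$, so $X_\Lambda$ meets $U$.
 Choosing $L_1$, then $\ell$, and then $L_2,\dotsc,L_m$ shows that the part of $W$ over
 $X_\Lambda$ is irreducible of dimension $\dim X_\Lambda$.
 For $j\ge2$, the condition $\ell\cap L_j\cap\Lambda\ne\varnothing$ defines a closed subset
 of it.
 This subset is proper, as we may take $\ell\not\subset\Lambda$ and let $L_j$ meet $\ell$
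 in a single point outside $\Lambda$.
 So it does not dominate $X_\Lambda$.
\end{proof}

Schubert's degeneration~\cite{Sch1886} puts $L_2$ in $\Lambda$ as well.
A solution that misses $L_1\cap L_2$ then has two distinct points in $\Lambda$, and so lies
in $\Lambda$.
Hence, whenever $L_1,L_2\subset\Lambda$, the solutions of $x$ are those of $x'$ together
with those of $x''$, where
\begin{equation}\label{E:split}
 \begin{aligned}
  x'\ &:=\ (L_1\cap L_2,\ L_3,\dotsc,L_m)&&\text{in }\P^n\,,\\
  x''\ &:=\ (L_1,\ L_2,\ L_3\cap\Lambda,\dotsc,L_m\cap\Lambda)&&\text{in }
      \Lambda\simeq\P^{n-1}\,.
 \end{aligned}
\end{equation}
The corresponding Schubert problems are
\[
  a'_\bullet:=(a_1{+}a_2,\,a_3,\dotsc,a_m)\qquad\text{and}\qquad
  a''_\bullet:=(a_1{-}1,\,a_2{-}1,\,a_3,\dotsc,a_m)\,.
\]
Put $d':=K(a'_\bullet)$ and $d'':=K(a''_\bullet)$.
Pieri's formula~\cite[\S9.4]{Fu97} gives
$\sigma_a\sigma_b=\sigma_{a+b}+\sigma_{1,1}\sigma_{a-1}\sigma_{b-1}$, where $\sigma_{1,1}$
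is the class of the lines in a hyperplane.
This yields Schubert's recursion,
\begin{equation}\label{E:recursion}
   d\ =\ d'+d''\,.
\end{equation}

\begin{lemma}\label{L:two}
 Let $x$ be general subject to $L_1,L_2\subset\Lambda$.
 Then $x'$ has $d'$ solutions, none of them in $\Lambda$, and $x''$ has $d''$ solutions.
 Consequently $x$ is regular.
\end{lemma}

\begin{proof}
 If $a'_\bullet$ is valid, then $x'$ is general among its instances with first subspace in
 $\Lambda$, and Lemma~\ref{L:one} applies.
 If not, then $L_1\cap L_2$ is empty and $x'$ has no solutions.

 If $a''_\bullet$ is valid, then $x''$ is a general instance of it.
 If not, then either some $L_j\cap\Lambda$ is empty, or one of $L_1,L_2$ equals $\Lambda$.
 In the latter case a solution of $x''$ would be a solution of $x'$ lying in $\Lambda$.
 So in both cases $x''$ has no solutions.
 By~\eqref{E:recursion}, $x$ has exactly $d$ solutions.
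\end{proof}

Fix a hyperplane $H$ at infinity and identify $\P^n\setminus H$ with $\K^n$.
A translation of $\K^n$ extends to a projective transformation that fixes every point
of $H$.
For a regular instance $x$, let $N(x)\subset G(a_\bullet)$ be the monodromy group of the
family of its \emph{translates},
\[
   x+v\ :=\ (L_1+v_1,\dotsc,L_m+v_m)\,,\qquad v=(v_1,\dotsc,v_m)\in(\K^n)^m\,.
\]
Theorem~\ref{T:main} rests on the next two lemmas.

\begin{lemma}\label{L:double}
 If $d\ge2$, then $G(a_\bullet)$ is doubly transitive.
\end{lemma}

\begin{lemma}\label{L:key}
 If $d\ge2$, then $N(x)$ contains a transposition for general $x\in X_H$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 There is nothing to prove if $d\le1$, which includes the case $n=1$.
 Otherwise $G(a_\bullet)$ contains a transposition by Lemma~\ref{L:key}.
 By Lemma~\ref{L:double} its conjugates in $G(a_\bullet)$ are all the transpositions, and
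 these generate $\calS_d$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:double}}

The lines through a point form a projective space, in which meeting $L_j$ is a linear
condition.
So if some $L_i$ were a point, we would have $d\le1$.
Thus $a_i\le n{-}2$ for all $i$.

The tuples $(\ell,x,p_1,\dotsc,p_m)$ with $p_i\in\ell\cap L_i$ form an irreducible variety,
at a general point of which $x$ is regular and the $p_i$ are distinct.
Fix such $\ell$ and $p_1,\dotsc,p_m$, and let $S$ be the family of all instances with
$p_i\in L_i$ for every $i$.
It is a product of Grassmannians that meets $U$, and its monodromy group fixes the constant
solution $\ell$.
As $W$ is irreducible, $G(a_\bullet)$ is transitive.
So it suffices to show that the other $d{-}1$ solutions form an irreducible cover of a
dense open subset of $S$.

If a line $\ell'$ misses $p_j$, then projection from $p_j$ shows that meeting $\ell'$ is an
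irreducible condition of codimension $a_j$ on the subspaces $L_j$ through $p_j$.
A line $\ell'\ne\ell$ through $p_i$ misses all the other $p_j$, so the instances that it
solves have codimension $2n{-}2{-}a_i\ge n$ in $S$.
Such lines depend on only $n{-}1$ parameters.
Hence, for a general instance in $S$, every solution other than $\ell$ misses all the $p_i$.

Now consider the pairs $(\ell',x)\in W$ with $x\in S$ and $\ell'$ missing all the $p_i$.
They form an irreducible variety, since it is proper over an open subset of $\G(1,n)$ with
irreducible fibers of constant dimension.
Over a dense open subset of $S$, this is the cover in question.\qed

\section{Transpositions from translations}

\subsection{One instance is enough}

We need the standard principle that monodromy can only shrink under specialization, in the
following form.

\begin{lemma}\label{L:semi}
 If $N(x)$ contains a transposition for one regular $x\in X_H$, then it does so for general
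 $x\in X_H$.
\end{lemma}

\begin{proof}
 Let $B$ be a component of the cover of orderings over $X_H\cap U$, and write $x_b$ for the
 instance below $b\in B$.
 Consider the family $(b,v)\mapsto x_b+v$ on $B\times(\K^n)^m$.
 Its cover of orderings has a tautological section over $B\times\{0\}$.
 Let $C$ be the component containing this section and $\Gamma\subset\calS_d$ its stabilizer.

 Each fiber $C_b$ of $C\to B$ is a nonempty union of components of the cover of orderings
 for the translates of $x_b$.
 Therefore $N(x_b)\subset\Gamma$ for every $b$, with equality when $C_b$ is irreducible.
 In particular, $\Gamma$ contains a transposition.
 The generic fiber of $C\to B$ is smooth and irreducible, and the section gives it a
 rational point, so it is geometrically irreducible.
 It follows that $C_b$ is irreducible for general $b$~\cite[9.7.7]{EGA}.
\end{proof}

\subsection{Proof of Lemma~\ref{L:key}}

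We use induction on $m+n$, which is smaller for $a'_\bullet$ and for $a''_\bullet$ than for
$a_\bullet$.
By Lemma~\ref{L:semi}, we need only find one regular $x\in X_H$ for which $N(x)$ contains a
transposition.
By~\eqref{E:recursion}, one of the following three cases holds.
The first does not use the induction hypothesis.

\medskip
\noindent\emph{Case 1: $d=2$.}
It suffices to show that $N(x)$ is transitive for general $x\in X_H$.
The conclusion of Lemma~\ref{L:one}, with $\Lambda=H$, is an open condition on $X_H$.
It holds for $x$, so it holds for $x+v$ with $v$ in a dense open set $V\subset(\K^n)^m$.

Choose a vector $v_1$, a line $\ell\not\subset H$ meeting $L_1$, and for each $j\ge2$ points
$p_j\in\ell\setminus H$ and $q_j\in L_j\setminus H$.
These choices form an irreducible variety.
Setting $v_j:=p_j-q_j$ for $j\geq 2$ makes $\ell$ a solution of $x+v$.
Conversely, if $v\in V$, then every solution of $x+v$ arises in this way, as it meets each
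$L_j+v_j$ with $j\geq 2$ outside $H$.
So the cover of solutions over $V$ is irreducible, and $N(x)=\calS_2$.

\medskip
\noindent\emph{Case 2: $d'\ge2$.}
We degenerate at infinity.
Take $\Lambda=H$ and let $x$ be general subject to $L_1,L_2\subset H$.
Then $x$ is regular by Lemma~\ref{L:two}, and $N(x')$ contains a transposition by induction.

Translations do not move $L_1$, $L_2$, or any $L_j\cap H$, so they do not change $x''$.
By~\eqref{E:split}, the solutions of $x+v$ are those of $x'+(v_1,v_3,\dotsc,v_m)$ together
with $d''$ lines in $H$ that do not depend on $v$.
Thus the subfamily $v_2=0$ gives a subgroup of $N(x)$ that fixes these $d''$ solutions and
acts on the other $d'$ as $N(x')$.
This subgroup contains a transposition.

\medskip
\noindent\emph{Case 3: $d'\le1$ and $d''\ge2$.}
We degenerate in a hyperplane $\Lambda\ne H$.
As $a''_\bullet$ is valid, we have $\dim L_1\le n{-}2$.
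Let $x$ be general subject to $L_1\subset\Lambda\cap H$ and $L_2\subset\Lambda$.
Every instance with $L_1,L_2\subset\Lambda$ can be brought to this position by a projective
transformation preserving $\Lambda$, so the conclusions of Lemma~\ref{L:two} hold for $x$.
Moreover, $x''$ is general among the instances of $a''_\bullet$ in $\Lambda$ whose first
subspace lies in the hyperplane at infinity $\Lambda\cap H$.
By induction, $N(x'')$ contains a transposition.

Consider the subfamily of translates $x+v$ in which every $v_i$ is parallel to $\Lambda$.
These translations preserve $\Lambda$, so the solutions of $x+v$ lying in $\Lambda$ are
those of $x''+v$.
The resulting subgroup of $N(x)$ therefore preserves this set of $d''$ solutions and acts on
it as $N(x'')$.
There is at most one other solution, which must then be fixed.
So this subgroup contains a transposition, and the induction is complete.\qed

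\end{document}
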